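\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{A Short Proof of $t^{1/3}$ Superdiffusivity for Finite-Range Asymmetric Exclusion on $\mathbb Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnotetext[1]{{\em Key words and phrases.} exclusion process, second class particle, resolvent, superdiffusivity.

{\em MSC}: 60K35, 82C22.}

\begin{abstract}
Quastel and Valk\'o showed that the diffusivity $D(t)$ of a finite-range exclusion process on $\Z$ with non-zero drift is comparable, after Laplace transform, to that of the totally asymmetric simple exclusion process, and deduced that $\int_0^\infty e^{-\lambda t}tD(t)dt\ge c\lambda^{-7/3}$. We give short, self-contained proofs of both statements. The comparison comes from one energy estimate for a Fourier mode of the density on a finite ring, and the lower bound from one inequality between height functions. Adding the known upper bound for the totally asymmetric process, we also obtain $D(t)\ge ct^{1/3}$ pointwise in $t$ for every finite-range jump law with non-zero drift.
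\end{abstract}

\section{Introduction}
\label{intro}

Let $p(\cdot)$ be a probability on $\Z$ which vanishes outside $[-R,R]$ and has drift
\begin{equation}
b=\sum_z zp(z)\neq 0.
\end{equation}
The asymmetric exclusion process (AEP) with jump law $p(\cdot)$ is the Markov process on $\{0,1\}^\Z$ generated by
\begin{equation}\label{gen}
Lf(\eta)=\sum_{x,z}p(z)\eta_x(1-\eta_{x+z})\big(f(\eta^{x,x+z})-f(\eta)\big),
\end{equation}
where $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ swapped. When $p(1)=1$ it is the totally asymmetric simple exclusion process (TASEP).

We construct the process from independent Poisson clocks, one of rate $p(z)$ for each pair $(x,x+z)$. Configurations run with the same clocks keep their coordinatewise order \cite{L}. For fixed $t$, almost surely $\Z$ splits into finite intervals which are not joined by any jump attempt before time $t$. We call this property {\it locality}. It allows us to argue one clock ring at a time.

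Fix $\rho\in(0,1)$ and start from the invariant Bernoulli product measure $\pi_\rho$. With $\chi=\rho(1-\rho)$ and $v=(1-2\rho)b$, the two-point function and the diffusivity are
\begin{equation}
S(x,t)=\Cov(\eta_x(t),\eta_0(0)),\qquad D(t)=(\chi t)^{-1}\sum_x(x-vt)^2S(x,t).
\end{equation}
Run two copies of the initial configuration with the same clocks, with the origin filled in one and emptied in the other. At time $t$ they differ at a single site $X(t)$, the position of the {\it second class particle}. We take as known the two standard identities
\begin{equation}\label{basic}
S(x,t)=\chi P(X(t)=x),\qquad E[X(t)]=vt.
\end{equation}
The first follows by conditioning on $\eta_0(0)$, and the second is the sum rule coming from conservation of particles (see \cite{PS}, or Section 2 of \cite{BS2}). Thus $tD(t)=\Var X(t)$. This is at most $C(t+t^2)$, because $X$ makes steps of size at most $R$ at rate at most $2$.

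Van Beijeren, Kutner and Spohn \cite{BKS} predicted that $D(t)$ grows like $t^{1/3}$. The first rigorous lower bound, $t^{1/4}$ in the sense of Laplace transforms, is due to Landim, Quastel, Salmhofer and Yau \cite{LQSY}. The correct exponent was reached by Quastel and Valk\'o \cite{QV1}, whose main result is the following.

\begin{theorem}\label{thm_main}
For every AEP there is a $C<\infty$, depending only on $p(\cdot)$, such that for all $\rho\in(0,1)$ and $\lambda>0$,
\begin{eqnarray}
C^{-1}\int_0^\infty e^{-\lambda t}tD^{TASEP}(t)dt&\le&\int_0^\infty e^{-\lambda t}tD(t)dt\\
\nonumber&\le&C\int_0^\infty e^{-\lambda t}tD^{TASEP}(t)dt,
\end{eqnarray}
where $D^{TASEP}$ is the diffusivity of TASEP at the same density.
\end{theorem}

From it, and a lower bound for TASEP, they obtained

\begin{theorem}\label{thm_tauber}
For every AEP and $\rho\in(0,1)$ there is a $c>0$ such that for all $\lambda>0$,
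\begin{equation}
\int_0^\infty e^{-\lambda t}tD(t)dt\ge c\lambda^{-7/3}.
\end{equation}
\end{theorem}

The purpose of this article is to prove both theorems directly, using nothing beyond the facts recalled above.

The proof of Theorem \ref{thm_main} in \cite{QV1} has three parts. The Green-Kubo formula expresses the Laplace transform through an $H_{-1}$ norm of the current, in a translation-summed inner product. Sethuraman's equivalence theorem \cite{S} is used to change the generator in this norm. Finally the current is changed, by means of a variational formula, duality and an explicit Green's function.

In Section \ref{sec_comp} we apply the resolvent to a Fourier mode of the {\it density}. This function is the same for all jump laws, so no current appears, and the first and third parts are not needed. The second is replaced by subtracting two resolvent equations in a finite dimensional space. The idea of comparing resolvents for different jump laws belongs to \cite{S}. The one estimate we need, Lemma \ref{lem_sector}, is a form of the sector condition of Xu \cite{X} and Varadhan \cite{V} for mean-zero exclusion, and we prove it by their device of closing jumps into cycles.

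For Theorem \ref{thm_tauber}, the TASEP bound was derived in \cite{QV1} from the scaling limit of Ferrari and Spohn \cite{FS}. Bal\'azs and Sepp\"al\"ainen \cite{BS1,BS2} later proved by coupling that
\begin{equation}\label{BS}
C^{-1}t^{1/3}\le D(t)\le Ct^{1/3},\qquad t\ge1,
\end{equation}
for every nearest neighbor AEP and $\rho\in(0,1)$. In Section \ref{sec_tasep} we prove the lower bound for TASEP. The strategy is the one developed in \cite{CG,BCS,BS1}: change the density by $t^{-1/3}$ on an interval of length $t^{2/3}$, and pay for it with Schwarz's inequality. Our version is short because the bookkeeping of discrepancies between the coupled processes is replaced by the single inequality (\ref{key}).

In \cite{QV2}, Theorem \ref{thm_main} and (\ref{BS}) were combined to give $D(t)\le Ct^{1/3}$ for every AEP, while the lower bound was left in Laplace form. In Section \ref{sec_sub} we observe that $\sqrt{tD(t)}$ is subadditive, which closes this gap.

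\begin{theorem}\label{thm_point}
For every AEP and $\rho\in(0,1)$ there is a $C<\infty$ such that $C^{-1}t^{1/3}\le D(t)\le Ct^{1/3}$ for all $t\ge1$.
\end{theorem}

{\it Remarks.} 1. The upper bound in (\ref{BS}) is quoted for Theorem \ref{thm_point} only. The proofs of Theorems \ref{thm_main} and \ref{thm_tauber} are complete at the end of Section \ref{sec_tasep}. Beyond the nearest neighbor case, the lower bound in Theorem \ref{thm_point} appears to be new.

2. If the support of $p(\cdot)$ generates the subgroup $\kappa\Z$, then $X$ never leaves $\kappa\Z$, and $X/\kappa$ is the second class particle for the jump law $p(\kappa\,\cdot)$. The two diffusivities differ by the factor $\kappa^2$. From now on we therefore assume that the support of each jump law generates the group $\Z$.

\section{Comparison of resolvents}
\label{sec_comp}

Let $p(\cdot)$ and $p'(\cdot)$ be two jump laws of range at most $R$ with non-zero drifts $b$ and $b'$, and put $\beta=b/b'$. A prime marks objects belonging to $p'(\cdot)$. Constants in this section depend only on the two laws.

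We work on the ring $\Z/N\Z$, with $N$ large. Then (\ref{gen}) is a matrix acting on complex functions, with inner product $\la f,g\ra=\int\bar fg\,d\pi_\rho$ and norm $\|\cdot\|$. Write
\[
T_{x,y}f(\eta)=f(\eta^{x,y}),\qquad L_{x,y}=\eta_x(1-\eta_y)(T_{x,y}-1),
\]
so that $L=\sum_{x,z}p(z)L_{x,x+z}$. Swaps preserve $\pi_\rho$, and hence
\begin{equation}\label{adj}
L_{x,y}^*=\eta_y(1-\eta_x)T_{x,y}-\eta_x(1-\eta_y)=L_{y,x}+(\eta_y-\eta_x).
\end{equation}
The Dirichlet form is
\[
\cE(f)=-\re\la f,Lf\ra=\tfrac14\sum_{x,z}p(z)\|T_{x,x+z}f-f\|^2.
\]
Let $\Pi_x$ be the orthogonal projection which averages a function over all permutations of the sites in $[x-R,x+R]$, and set
\[
\|f\|_1^2=\sum_x\|f-\Pi_xf\|^2.
\]

\begin{lemma}\label{lem_sector}
There is a $C<\infty$ such that for all large $N$ and all $f,g$,
\begin{equation}\label{forms}
C^{-1}\|f\|_1^2\le\cE(f)\le C\|f\|_1^2,
\end{equation}
the same holds for $\cE'$, and
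\begin{equation}\label{sector}
|\la f,(L-\beta L')g\ra|\le C\|f\|_1\|g\|_1.
\end{equation}
\end{lemma}

\begin{proof}
For $|z|\le R$ the swap $T_{x,x+z}$ fixes $\Pi_xf$, so $\|T_{x,x+z}f-f\|\le2\|f-\Pi_xf\|$. This gives the upper bound in (\ref{forms}). The edges $\{y,y+z\}$ with $p(z)>0$ connect $\Z$, so each permutation of $[-R,R]$ is a product of swaps along such edges. Fix one product for each permutation, and translate it by $x$. Since swaps are isometries, $\|T_1\cdots T_nf-f\|\le\sum_i\|T_if-f\|$. Averaging over the permutations, squaring and summing over $x$ gives the lower bound.

For (\ref{sector}), subtract from each jump the corresponding nearest neighbor path:
\[
B_{x,z}=\begin{cases}
L_{x,x+z}-\sum_{x\le y<x+z}L_{y,y+1}&\text{if }0\le z\le R,\\[4pt]
L_{x,x+z}+\sum_{x+z\le y<x}L_{y,y+1}&\text{if }-R\le z<0.
\end{cases}
\]
In both cases $\sum_xB_{x,z}=\sum_xL_{x,x+z}-z\sum_yL_{y,y+1}$. As $\sum_zz(p(z)-\beta p'(z))=0$,
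\[
L-\beta L'=\sum_{x,z}(p(z)-\beta p'(z))B_{x,z}.
\]
Each term of $B_{x,z}$ vanishes on the range of $\Pi_x$, so $B_{x,z}\Pi_x=0$. Also $B_{x,z}^*\Pi_x=0$, because the extra terms in (\ref{adj}) telescope to zero. Therefore $B_{x,z}=(1-\Pi_x)B_{x,z}(1-\Pi_x)$, and
\[
|\la f,B_{x,z}g\ra|\le2(R+1)\|f-\Pi_xf\|\,\|g-\Pi_xg\|.
\]
Now sum over $x$ and $z$ and use Schwarz's inequality.
\end{proof}

We compare the two processes at each wave number $k$ separately. Let
\[
\psi(k,t)=E[1-\cos k(X(t)-vt)].
\]

\begin{prop}\label{prop_comp}
There is a $C<\infty$ such that for all $k\in\mathbb R$ and $\lambda>0$,
\begin{equation}\label{compk}
\int_0^\infty e^{-\lambda t}\psi(k,t)dt\le C\int_0^\infty e^{-\lambda t}\psi'(k,t)dt.
\end{equation}
\end{prop}

\begin{proof}
By continuity we may take $k\in2\pi\mathbb Q$. For $N$ such that $kN\in2\pi\Z$, put
\[
F=(\chi N)^{-1/2}\sum_xe^{ikx}(\eta_x-\rho),\qquad G=L-ikv.
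\]
Then $\|F\|=1$. The first identity in (\ref{basic}) holds equally for the second class particle $X_N$ on the ring, so
\begin{equation}\label{psiN}
\psi_N(k,t):=1-\re\la F,e^{tG}F\ra=E[1-\cos k(X_N(t)-vt)].
\end{equation}
By locality $\psi_N(k,t)\to\psi(k,t)$ as $N\to\infty$. By bounded convergence it is then enough to show that $\Phi\le C\Phi'$, where $\Phi=\lambda^2\int_0^\infty e^{-\lambda t}\psi_N(k,t)dt$.

Let $u=\lambda(\lambda-G)^{-1}F$ and $u'=\lambda(\lambda-G')^{-1}F$, that is,
\begin{equation}\label{res}
\lambda(F-u)=-Gu,\qquad\lambda(F-u')=-G'u'.
\end{equation}
By (\ref{psiN}) and (\ref{res}),
\begin{equation}\label{energy}
\Phi=\lambda\re\la F,F-u\ra=\lambda\|F-u\|^2+\cE(u),
\end{equation}
and likewise $\Phi'=\lambda\|F-u'\|^2+\cE'(u')$. Since $v=\beta v'$, we have $G-\beta G'=L-\beta L'$. So by (\ref{res}) the difference $d=u-u'$ solves
\[
(\lambda-G)d=\lambda(F-u')+Gu'=(1-\beta)\lambda(F-u')+(L-\beta L')u'.
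\]
Pair this with $d$ and take real parts. With $\Delta=\lambda\|d\|^2+\cE(d)$, Lemma \ref{lem_sector} gives
\[
\Delta\le|1-\beta|\,\lambda\|d\|\,\|F-u'\|+C\|d\|_1\|u'\|_1\le C\sqrt{\Delta\Phi'}.
\]
Hence $\Delta\le C\Phi'$. Inserting $u=u'+d$ in (\ref{energy}) and using (\ref{forms}) again,
\[
\Phi\le2\Delta+2\lambda\|F-u'\|^2+2\cE(u')\le C\Phi'.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The function $2k^{-2}\psi(k,t)$ is bounded by $tD(t)$ and converges to it as $k\to0$. By dominated convergence, (\ref{compk}) holds with $tD(t)$ and $tD'(t)$ in place of $\psi$ and $\psi'$. Let each of the two processes in turn be TASEP.
\end{proof}

{\it Remark.} Integrating (\ref{compk}) against $|k|^{-1-\alpha}dk$ gives the same comparison for $E|X(t)-vt|^\alpha$, for each $0<\alpha<2$.

\section{Lower bound for TASEP}
\label{sec_tasep}

In this section all processes are TASEPs on $\Z$ driven by the same clocks, and constants may depend on $\rho$. Take independent uniform variables $U_x$ on $[0,1]$, and let $\eta^r$ be the stationary process started from $\eta^r_x(0)=\mathbf 1_{\{U_x\le r\}}$. Its second class particle is $X^r$.

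The height function of a process $\eta$ is determined by $h_0(0)=0$, by
\[
h_t(x-1)-h_t(x)=\eta_x(t),
\]
and by the rule that $h_t(x)$ goes up by one at each jump from $x$ to $x+1$. When the clock of this bond rings, $h(x)$ increases by $\min\{\eta_x,1-\eta_{x+1}\}$, that is,
\begin{equation}\label{update}
h(x)\mapsto\min\{h(x-1),\,h(x+1)+1\}.
\end{equation}
This update is monotone, and it commutes with taking minima and with adding constants (the envelope property, see \cite{Se}). The height function $h^r$ of $\eta^r$ has mean
\begin{equation}\label{mean}
E[h^r_t(x)]=r(1-r)t-rx.
\end{equation}

Both parts of the next lemma are known: see \cite{FF,PS,BS2} for the first, and \cite{BS2} for the second. We include the proofs.

\begin{lemma}\label{lem_var}
For $m\in\Z$, $t\ge0$ and $\rho\le r<1$,
\begin{equation}\label{var}
\Var h^r_t(m)=r(1-r)E|X^r(t)-m|
\end{equation}
and
\begin{equation}\label{lip}
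E|X^r(t)-X^\rho(t)|=2(r-\rho)t.
\end{equation}
\end{lemma}

\begin{proof}
Let $J_n=h^r_t(m+n)-h^r_0(n)$. These are the translates of $J_0=h^r_t(m)$, a square integrable function of the i.i.d.\ field of clocks and initial values, so $\Cov(J_0,J_n)\to0$ as $n\to\infty$. On the other hand $J_0-J_n=\sum_{x=1}^n(\eta^r_{m+x}(t)-\eta^r_x(0))$, so by (\ref{basic}),
\begin{align*}
\Var(J_0-J_n)&=2r(1-r)\Big(n-\sum_{x,y=1}^nP(X^r(t)=m+x-y)\Big)\\
&=2r(1-r)E\big[\min\{n,|X^r(t)-m|\}\big].
\end{align*}
Letting $n\to\infty$ gives (\ref{var}).

By (\ref{basic}), (\ref{lip}) follows if $X^r\le X^\rho$ at all times. A ring at the bond $\{x,x+1\}$ could break this order only if both particles are on the bond. Call first class the particles of the copy in which the origin was emptied. After the ring, a second class particle on the bond is at $x$ if the bond carries a first class particle, and at $x+1$ otherwise. Every site holding a first class particle at density $\rho$ also holds one at density $r$. So if $X^\rho$ ends at $x$, then so does $X^r$.
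\end{proof}

\begin{prop}\label{prop_tasep}
There is a $c>0$ such that $D^{TASEP}(t)\ge ct^{1/3}$ for all $t>0$.
\end{prop}

\begin{proof}
Looking at the three clocks adjacent to the sites $0$ and $1$, we see that
\[
\Var X^\rho(t)\ge P(X^\rho(t)=0)\,P(X^\rho(t)=1)\ge e^{-2t}\cdot(1-\rho)te^{-3t}.
\]
This takes care of bounded $t$. Now let
\[
m=\lfloor(1-2\rho)t\rfloor,\qquad\ell=\lceil20t^{2/3}\rceil,\qquad\delta=\frac{\ell}{4t},\qquad a=t\delta^2=\frac{\ell\delta}4,
\]
with $t\ge1$ so large that $\rho+2\delta<1$. Put $\Psi=E|X^\rho(t)-m|$. Since $\Psi\le(\Var X^\rho(t))^{1/2}+1$, it suffices to show $\Psi\ge ct^{2/3}$, and for this we may assume $\Psi\le\ell$. Let $\mu=E[h^\rho_t(m)]$ and $\theta=(1-2\rho)t-m\in[0,1)$. For $0\le s\le2\delta$, (\ref{mean}) and Lemma \ref{lem_var} give
\begin{equation}\label{moments}
E[h^{\rho+s}_t(m)]=\mu+\theta s-ts^2,\qquad\Var h^{\rho+s}_t(m)\le\tfrac14(\Psi+4\delta t)\le\ell/2.
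\end{equation}

Let $g$ be the height function of the process whose initial configuration is $\eta^{\rho+\delta}(0)$ on $[1,\ell]$ and $\eta^\rho(0)$ elsewhere. Let $M=\sum_{x=1}^\ell(\eta^{\rho+2\delta}_x(0)-\eta^{\rho+\delta}_x(0))$, a Binomial$(\ell,\delta)$ variable. From the ordering of the initial configurations,
\[
h_0^{\rho+\delta}(x)\ge g_0(x)\quad\text{for }x\le\ell,\qquad h_0^{\rho+\delta}(x)\ge h_0^{\rho+2\delta}(x)+M\quad\text{for }x>\ell.
\]
So $h_0^{\rho+\delta}\ge\min\{g_0,h_0^{\rho+2\delta}+M\}$ everywhere, and (\ref{update}) preserves this inequality. Writing $Y=h_t^{\rho+\delta}(m)$ and $Z=h_t^{\rho+2\delta}(m)+M$, we get
\begin{equation}\label{key}
Y\ge\min\{g_t(m),Z\}.
\end{equation}

By (\ref{moments}), together with $\delta\le a/4$, $E[M]=4a$ and $\Var M\le\ell/4$,
\[
E[Y]\le\mu-3a/4,\quad\Var Y\le\ell/2,\qquad E[Z]\ge\mu,\quad\Var Z\le3\ell/2.
\]
By Chebyshev's inequality the event $\{Y\le\mu-a/2<Z\}$ fails with probability at most $8\ell/a^2+6\ell/a^2=3584\,t^2/\ell^3<1/2$. On this event, (\ref{key}) forces $g_t(m)\le\mu-a/2$. Hence $E|g_t(m)-\mu|\ge a/4$.

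The law of the initial configuration of $g$ has a density $\varphi$ with respect to $\pi_\rho$, and
\[
\int\varphi^2d\pi_\rho=(1+\delta^2/\chi)^\ell\le\exp\{\ell^3/(16\chi t^2)\}\le C.
\]
By Schwarz's inequality and (\ref{var}),
\[
a/4\le E|g_t(m)-\mu|=E\big[\varphi(\eta^\rho(0))\,|h^\rho_t(m)-\mu|\big]\le(C\chi\Psi)^{1/2}.
\]
As $a\ge25t^{1/3}$, this gives $\Psi\ge ct^{2/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_tauber}]
Insert Proposition \ref{prop_tasep} in Theorem \ref{thm_main}, and use $\int_0^\infty e^{-\lambda t}t^{4/3}dt=\Gamma(7/3)\lambda^{-7/3}$.
\end{proof}

\section{Subadditivity of $\sqrt{tD(t)}$}
\label{sec_sub}

We return to a general AEP and write $\sigma(t)=\sqrt{tD(t)}$, with $\sigma(0)=0$.

\begin{lemma}\label{lem_sub}
For all $s,t\ge0$, $\sigma(s+t)\le\sigma(s)+\sigma(t)$.
\end{lemma}

\begin{proof}
For the stationary process on the ring, let $W_t=e^{-ikvt}F(\eta(t))$, with $k$ and $F$ as in the proof of Proposition \ref{prop_comp}. By (\ref{psiN}), $E|W_{s+t}-W_s|^2=2\psi_N(k,t)$. The triangle inequality shows that $\sqrt{2\psi_N(k,t)}$ is subadditive in $t$. Let $N\to\infty$, divide by $|k|$, and let $k\to0$.
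\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_point}]
Theorems \ref{thm_main} and \ref{thm_tauber} and the upper bound (\ref{BS}) for TASEP give
\begin{equation}\label{two}
c\lambda^{-4/3}\le\lambda\int_0^\infty e^{-\lambda s}\sigma(s)^2ds\le C\lambda^{-4/3},\qquad0<\lambda\le1.
\end{equation}
Let $t\ge1$. Average $\sigma(t)^2\le2\sigma(s)^2+2\sigma(t-s)^2$ over $s\in[0,t]$, and use (\ref{two}) with $\lambda=1/t$:
\[
\sigma(t)^2\le\frac4t\int_0^t\sigma(s)^2ds\le4eCt^{4/3}.
\]
This is the upper bound. Since $\sigma$ is bounded on $[0,1]$, it also gives $\sup_{s\le t}\sigma(s)\le C_1t^{2/3}$. Cutting $[0,s]$ into intervals of length $t$ and a remainder, Lemma \ref{lem_sub} now yields
\[
\sigma(s)\le(s/t)\sigma(t)+C_1t^{2/3},\qquad s\ge0.
\]
Substitute this in the first inequality of (\ref{two}), with $\lambda=1/(nt)$:
\[
c(nt)^{4/3}\le4n^2\sigma(t)^2+2C_1^2t^{4/3}.
\]
Fix $n\ge1$ with $cn^{4/3}\ge2C_1^2+1$. Then $tD(t)\ge t^{4/3}/(4n^2)$ for all $t\ge1$.
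\end{proof}

\begin{thebibliography}{LQSY}

\bibitem[BCS]{BCS} M. Bal\'azs, E. Cator and T. Sepp\"al\"ainen, {\it Cube root fluctuations for the corner growth model associated to the exclusion process}, Electron. J. Probab. {\bf 11} (2006), 1094--1132.

\bibitem[BS1]{BS1} M. Bal\'azs and T. Sepp\"al\"ainen, {\it Order of current variance and diffusivity in the asymmetric simple exclusion process}, Ann. of Math. {\bf 171} (2010), 1237--1265.

\bibitem[BS2]{BS2} M. Bal\'azs and T. Sepp\"al\"ainen, {\it Fluctuation bounds for the asymmetric simple exclusion process}, ALEA {\bf 6} (2009), 1--24. \texttt{arXiv:0806.0829}.

\bibitem[BKS]{BKS} H. van Beijeren, R. Kutner and H. Spohn, {\it Excess noise for driven diffusive systems}, Phys. Rev. Lett. {\bf 54} (1985), 2026--2029.

\bibitem[CG]{CG} E. Cator and P. Groeneboom, {\it Second class particles and cube root asymptotics for Hammersley's process}, Ann. Probab. {\bf 34} (2006), 1273--1295.

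\bibitem[FF]{FF} P. A. Ferrari and L. R. G. Fontes, {\it Current fluctuations for the asymmetric simple exclusion process}, Ann. Probab. {\bf 22} (1994), 820--832.

\bibitem[FS]{FS} P. L. Ferrari and H. Spohn, {\it Scaling limit for the space-time covariance of the stationary totally asymmetric simple exclusion process}, Comm. Math. Phys. {\bf 265} (2006), 1--44.

\bibitem[LQSY]{LQSY} C. Landim, J. Quastel, M. Salmhofer and H.-T. Yau, {\it Superdiffusivity of asymmetric exclusion process in dimensions one and two}, Comm. Math. Phys. {\bf 244} (2004), 455--481.

\bibitem[L]{L} T. M. Liggett, Interacting Particle Systems, Springer-Verlag, New York, 1985.

\bibitem[PS]{PS} M. Pr\"ahofer and H. Spohn, {\it Current fluctuations for the totally asymmetric simple exclusion process}, In and Out of Equilibrium, Progr. Probab. {\bf 51}, Birkh\"auser, 2002, 185--204.

\bibitem[QV1]{QV1} J. Quastel and B. Valk\'o, {\it $t^{1/3}$ superdiffusivity of finite-range asymmetric exclusion processes on $\Z$}, Comm. Math. Phys. {\bf 273} (2007), 379--394. \texttt{arXiv:math/0605266}.

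\bibitem[QV2]{QV2} J. Quastel and B. Valk\'o, {\it A note on the diffusivity of finite-range asymmetric exclusion processes on $\Z$}, In and Out of Equilibrium 2, Progr. Probab. {\bf 60}, Birkh\"auser, 2008, 543--550. \texttt{arXiv:0705.2416}.

\bibitem[Se]{Se} T. Sepp\"al\"ainen, {\it Existence of hydrodynamics for the totally asymmetric simple $K$-exclusion process}, Ann. Probab. {\bf 27} (1999), 361--415.

\bibitem[S]{S} S. Sethuraman, {\it An equivalence of $H_{-1}$ norms for the simple exclusion process}, Ann. Probab. {\bf 31} (2003), 35--62.

\bibitem[V]{V} S. R. S. Varadhan, {\it Self diffusion of a tagged particle in equilibrium for asymmetric mean zero random walk with simple exclusion}, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 31} (1995), 273--285.

\bibitem[X]{X} L. Xu, Ph.D. thesis, New York University, 1993.

\end{thebibliography}

\end{document}
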